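\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\let\mathcal\mathscr

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{\sc Remark}

\newcommand{\BV}{\mathcal{BV}}
\newcommand{\BVp}{\mathcal{BV}_{\mathrm{pol}}}
\newcommand{\BVc}{\mathcal{BV}_{\mathrm{cof}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ac}{\scriptstyle\text{\rm !`}}
\newcommand{\qi}{\xrightarrow{\sim}}
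\DeclareMathOperator{\rk}{rk}

\title{Homotopy Batalin--Vilkovisky algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resolve the operad of Batalin--Vilkovisky algebras over an arbitrary commutative ring. A Birkhoff factorisation gives a quasi-free resolution over $\ZZ$, with a closed formula for the differential and with $n!\,(\frac12+\dots+\frac1n)$ generators in arity $n\ge2$. The same formula gives a cofibrant resolution.

We then determine how small a quasi-free resolution can be. It needs at least $n!/2$ generators in arity $n$, and this bound can be attained exactly when $\binom n2$ is invertible. Hence a minimal model exists if and only if the ground ring contains $\QQ$. Nevertheless, there is a resolution over $\ZZ$ which attains the bound up to a factor $1+O(e^{-\sqrt n/50})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
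\tableofcontents

\section*{Introduction}

Our purpose is to find the smallest resolutions of the operad $\BV$ of Batalin--Vilkovisky algebras, with no assumption on the ground ring.

The generators of a quasi-free resolution are the higher homotopies which relax the relations of an operad. Over a field of characteristic $0$, G\'alvez-Carrillo, Tonks and Vallette \cite{GTV} constructed an explicit cofibrant resolution $\BV_\infty\qi\BV$ by inhomogeneous Koszul duality. It has infinitely many generators in every arity. Drummond-Cole and Vallette \cite{DCV} reduced it to the minimal model, whose $n!/2$ generators of arity $n\geq2$ form the cohomology of the moduli space $\mathcal M_{0,n+1}$. They also work in characteristic $0$, and their contracting homotopy has denominators. Dotsenko and Khoroshkin \cite{DK} found a minimal resolution in shuffle operads, where the symmetric group actions are forgotten. On the other hand, Fresse \cite{Fresse04,Fresse11} showed that the commutative, Lie and Gerstenhaber operads keep their minimal models over $\ZZ$. One would like the same to be true of $\BV$.

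We first construct a new resolution, defined over $\ZZ$. The generators of $\BV_\infty$ are the coefficients of a power series in a variable $z$. We replace them by the coefficients of a polar part in $z$, which is finite. The resulting \emph{polar resolution} has $n!\,(\frac12+\dots+\frac1n)$ generators in arity $n\ge 2$, and its differential is given by one closed formula (Theorem~\ref{polar}). Combined with the surjections cooperad of Brantner, Campos and Nuiten \cite{BCN}, this formula gives a cofibrant resolution over every commutative ring (Theorem~\ref{cofibrant}).

We next show that denominators in the minimal model cannot be avoided. If $\binom n2$ is not invertible, then no quasi-free operad weakly equivalent to $\BV$ has a decomposable differential in arity $n$, whatever it looks like in the other arities (Theorem~\ref{obstruction}). In particular, $\BV$ has no minimal model over $\ZZ$ or in any positive characteristic.

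The main result, Theorem~\ref{main}, says that this is the only obstruction, and that its cost is asymptotically negligible. Over any commutative ring there is one resolution which is minimal in all the arities where $\binom n2$ is invertible, and which has
$$\bigl(1+O(e^{-\sqrt n/50})\bigr)\,\frac{n!}{2}$$
generators in the other arities $n\ge2$, with an absolute implied constant. Both the set of arities and the leading term are optimal. The proof shows that the multilinear Chevalley--Eilenberg complex of the free Lie algebra admits an integral equivariant contraction, up to an error of very small rank.

We do not determine the exact minimum in the obstructed arities, and the resolution of Theorem~\ref{main} is not given by a closed formula. The small resolutions are in general not cofibrant, for the reason given in Proposition~\ref{projective}. All the results concern the operad $\BV$ itself, and we claim nothing about the integral chains on the framed little discs.

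Two appendices contain the general tools. The first one explains how to compare and to modify quasi-free operads over a ring. The second one proves the required estimate on free Lie algebras, uniformly in the prime.

\section*{Operadic homological algebra over a ring}

This section fixes the terminology and states the classical results that we use.

\subsection*{Conventions}

The ground ring $R$ is commutative and non-zero. Differentials have degree $-1$, the suspension is written $s$, and the Koszul sign rule is in force. Operads vanish in arity $0$. We index operations by finite sets when this is convenient.

\begin{defi}[Quasi-free operads]
A \emph{quasi-free operad} is a dg operad $\Qo=(\F(X),d)$, free as a graded operad, such that $d$ has no constant term. We require each $X(n)$ to be projective over $R$ and non-negatively graded, and $X(1)$ to be positively graded. The linear part $d_1$ of $d$ makes $X$ into the \emph{generating complex}. The \emph{number of generators} in arity $n$ is the least number of generators of the $R$-module $X(n)$. We say that $\Qo$ is \emph{minimal in arity $n$} if $d_1=0$ on $X(n)$.

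A \emph{resolution} of $\BV$ is a quasi-free operad with a quasi-isomorphism to $\BV$. A \emph{model} is a quasi-free operad linked to $\BV$ by a zig-zag of quasi-isomorphisms.
\end{defi}

By \cite{Hinich}, dg operads which vanish in arity $0$ form a model category over any $R$, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. A quasi-free operad is cofibrant when each $X(n)$ is projective over $R[\Sy_n]$, as one sees by attaching the generators in order of degree. Since all objects are fibrant, a cofibrant resolution of $\BV$ maps by a quasi-isomorphism to every model.

\subsection*{The operads $\G$ and $\BV$}

The Gerstenhaber operad $\G$ is generated by a symmetric product $\bullet$ of degree $0$ and a symmetric bracket $\langle\,,\rangle$ of degree $1$, subject to the associativity, Jacobi and Leibniz relations. The operad $\BV$ has one more generator $\Delta$, unary of degree $1$, and the relations
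$$\Delta^2=0,\qquad \langle\,,\rangle=\Delta\circ\bullet-\bullet\circ_1\Delta-\bullet\circ_2\Delta,\qquad
\Delta\circ\langle\,,\rangle+\langle\,,\rangle\circ_1\Delta+\langle\,,\rangle\circ_2\Delta=0 .$$
The map $\G\circ R[\Delta]/(\Delta^2)\to\BV$ is an isomorphism. Indeed, the relations make it surjective, and its composite with the map to the homology of the framed little discs, which is torsion-free over $\ZZ$, is bijective \cite{Cohen,Getzler}.

For a non-empty finite set $I$, let $\A(I)$ be the cohomology algebra of the space of $I$-labelled configurations in the plane. By \cite{Arnold}, it is the exterior algebra on classes $\omega_{ij}=\omega_{ji}$ of degree $-1$, modulo the elements $\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}$. The span $\A^j(n)$ of the products of $j$ classes is a free module, and
\begin{equation}\label{poincare}
\sum_j \rk\A^j(n)\,t^j=(1+t)(1+2t)\cdots(1+(n-1)t).
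\end{equation}
For $\varnothing\ne J\subseteq I$, the algebra map $\nabla_J:\A(I)\to\A(I/J)\otimes\A(J)$ sends $\omega_{ij}$ to $1\otimes\omega_{ij}$ if $i,j\in J$, and to $\omega_{[i][j]}\otimes1$ otherwise. These maps make $\A$ the cooperad dual to $\G$ \cite{Cohen}. The Koszul dual cooperad is $\G^{\ac}(n)=s^{2n-2}\A(n)$, and the canonical map $\Omega\G^{\ac}\to\G$ from its cobar construction is a quasi-isomorphism over $\ZZ$, hence over $R$; see \cite{Fresse04,Fresse11}. We omit the even suspension from the notation.

Let $\pa$ be the derivation of $\A(I)$ given by $\pa\omega_{ij}=1$. It squares to zero, and $\nabla_J\pa=(\pa\otimes1+1\otimes\pa)\nabla_J$. If $\theta\in\A^1(n)$ satisfies $\pa\theta=1$, then
\begin{equation}\label{theta}
\pa(\theta\alpha)+\theta\,\pa\alpha=\alpha .
\end{equation}
Taking $\theta=\omega_{12}$ shows that $(\A(n),\pa)$ is contractible for $n\ge2$, if the action of $\Sy_n$ is ignored. The module $\M(n):=\ker\pa$, which is $H^\bullet(\mathcal M_{0,n+1};R)$, is therefore free of rank $n!/2$. Its component $\M^0(n)$ is the trivial representation.

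\subsection*{Convolution with Laurent series}

Let $z$ be a variable of degree $-2$. Let $\Qo$ be a non-negatively graded operad with a derivation $d$ of degree $-1$. For homogeneous equivariant maps $f,g:\G^{\ac}\to\Qo((z))$, we put
$$f\star g:=\sum_{\varnothing\ne J\subseteq I}\circ_J\,(f\otimes g)\,\nabla_J,\qquad \dd f:=df-(-1)^{|f|}z\,f\pa .$$
The sum includes $J=I$ and the singletons. The operator $\dd$ is a derivation of $\star$, and $\dd^2f=d^2f$. The associator $(f\star g)\star h-f\star(g\star h)$ is a sum over the ordered pairs of disjoint non-empty subsets of $I$. It vanishes if $f$ is supported in arity $1$. It also vanishes if $g=h$ is odd, since its terms then cancel in pairs; this needs no division by $2$.

\section{Resolutions of the operad $\BV$}

We check that the Koszul resolution remains a resolution over $R$. From it we derive the polar resolution, and then a cofibrant one.

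\subsection{The Koszul resolution}

Following \cite{GTV}, let $\BV_\infty$ be the cobar construction of the dg cooperad $(R[\delta]\otimes\G^{\ac},\delta^{-1}\otimes\pa)$, where $R[\delta]$ is the coalgebra dual to $R[[z]]$. Its generators are the coefficients of a map of degree $-1$,
$$\gamma=D+\gamma_+,\qquad D=\sum_{k\ge1}z^k\Delta_k\ \text{ in arity }1,\qquad
\gamma_+(\alpha)=\sum_{k\ge0}z^k\gamma_k(\alpha)\ \text{ in arities}\ge2,$$
and its differential is defined by the Maurer--Cartan equation
\begin{equation}\label{MC}
\dd\gamma+\gamma\star\gamma=0 .
\end{equation}
For $\alpha\in\A^j(n)$, the generator $\gamma_k(\alpha)$ has degree $2n-3-j+2k$. We call $k$ the \emph{index} of $\gamma_k(\alpha)$ and of $\Delta_k$.

\begin{prop}\label{koszul}
Send $\Delta_1$ to $\Delta$, the binary generators $\gamma_0(\omega_{12})$ and $\gamma_0(1)$ to $-\bullet$ and $\langle\,,\rangle$, and the other generators to $0$. This defines a quasi-isomorphism $\BV_\infty\qi\BV$ over $R$.
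\end{prop}

\begin{proof}
For these values, \eqref{MC} gives the three relations involving $\Delta$ in arities $1$ and $2$, and the relations of $\G$ in arity $3$. It is trivial in higher arities. So the map is a morphism of dg operads.

The algebra $U:=\BV_\infty(1)$ is the cobar construction of $R[\delta]$. Classically, $U\to R[\Delta]/(\Delta^2)$ is a quasi-isomorphism, and the twisted tensor product $U\otimes_\tau R[\delta]$ is the sum of $R(1\otimes1)$ and a contractible complex. The subcomplex $\Omega\G^{\ac}\circ U$ of $\BV_\infty$ thus maps quasi-isomorphically to $\G\circ R[\Delta]/(\Delta^2)\cong\BV$. It remains to show that its inclusion is a quasi-isomorphism.

Attach three numbers to a labelled tree: the number of non-unary vertices; minus the sum of the indices; and $\sum_v k_vh_v$, where $k_v$ is the index of $v$ and $h_v$ counts the non-unary vertices, other than $v$, on the path from $v$ to the root. No term of $d$ lowers this triple in the lexicographic order. The terms which preserve it split a unary vertex, or split a unary vertex off the output of a non-unary one. The resulting filtration is finite in each arity and degree. In arity $n$, its associated graded complex is a sum of complexes $(U\otimes_\tau R[\delta])^{\otimes r}\otimes U^{\otimes n}$, one for each basis element of $\Omega\G^{\ac}(n)$ with $r$ vertices. Our subcomplex corresponds to $(1\otimes1)^{\otimes r}\otimes U^{\otimes n}$, which proves the claim.
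\end{proof}

Give $\A^j(n)$ the \emph{weight} $n-1-j$ and $z$ the weight $-1$. Then $\nabla_J$ and $z\pa$ preserve the weight. So $\BV_\infty$ is weight graded by requiring that $\gamma$ preserve it. The map to $\BV$ preserves the weight if we define the weight on $\BV$ to be the degree.

\begin{lemm}\label{syzygy}
Let $\BV_\infty\qi\Qo$ be a quasi-isomorphism of weight graded quasi-free operads. If each homogeneous generator of $\Qo$ has degree at least its weight, then $\Qo$ is a resolution of $\BV$.
\end{lemm}

\begin{proof}
Degree minus weight is a non-negative grading on $\Qo$, which $d$ lowers by one. The homology $H(\Qo)\cong\BV$ lies in its zeroth part. The projection onto the zeroth homology for this grading is thus a quasi-isomorphism of operads.
\end{proof}

\subsection{The polar resolution}

For a Laurent series $f$, let $[f]_-$ be the part with negative powers of $z$, and let $[f]_+:=f-[f]_-$.

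\begin{defi}[The operad $\BVp$]
The graded operad $\BVp$ is free on unary generators $\Delta_k$, $k\ge1$, of degree $2k-1$ and weight $k$, and on generators
$$\beta_k(\alpha),\qquad \alpha\in\A^j(n),\quad n\ge2,\quad 1\le k\le n-1-j,$$
which are linear and equivariant in $\alpha$, of degree $2n-2-j-2k$ and weight $n-1-j-k$. Put $D:=\sum z^k\Delta_k$ and $\beta(\alpha):=\sum z^{-k}\beta_k(\alpha)$, and let
$$\Phi:=z\,\beta\pa+\beta\star D-D\star\beta,\qquad T(f):=-\beta\star[f]_+ .$$
The derivation $d$ is given by
\begin{equation}\label{closed}
dD=-D\star D,\qquad d\beta=\sum_{r\ge0}\bigl[T^r(\Phi)\bigr]_- .
\end{equation}
\end{defi}

Only $r\le n-2$ contributes in arity $n$. For $\alpha\in\A^j(n)$ and $k>n-1-j$, the coefficient of $z^{-k}$ in $T^r(\Phi)(\alpha)$ has negative weight, so it vanishes. Hence \eqref{closed} does define a derivation. By \eqref{poincare}, the number of generators in arity $n\ge2$ is
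$$\sum_j(n-1-j)\rk\A^j(n)=n!\,\Bigl(\frac12+\frac13+\dots+\frac1n\Bigr).$$

\begin{theo}\label{polar}
The derivation $d$ squares to zero, and $\BVp$ is a resolution of $\BV$ over any commutative ring.
\end{theo}

\begin{proof}
In $\BVp$, put $\gamma_+:=-\sum_r[T^r(\Phi)]_+$ and $\gamma:=D+\gamma_+$. Then $d\beta-\gamma_+=\Phi+\beta\star\gamma_+$. Let $g$ be the operadic unit in arity $1$ and $\beta$ in the other arities. The last equation reads
\begin{equation}\label{gauge}
\dd g=g\star\gamma-D\star g .
\end{equation}
Apply $\dd$, and substitute \eqref{gauge} and $\dd D=-D\star D$:
\begin{align*}
d^2\beta={}&(g\star\gamma)\star\gamma-(D\star g)\star\gamma+g\star\dd\gamma\\
&+(D\star D)\star g+D\star(g\star\gamma)-D\star(D\star g).
\end{align*}
Put $\Theta:=\dd\gamma+\gamma\star\gamma$. Since $D$ is unary and $\gamma$ is odd, the associators vanish, and we get
$$d^2\beta=g\star\Theta=\Theta+\beta\star\Theta .$$
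In arity $1$ we have $\Theta=0$ and $d^2D=0$. Suppose that $\Theta=0$ in arities less than $n$. Then $\beta\star\Theta=0$ in arity $n$, so $d^2\beta=\Theta$ there. The left side has only negative powers of $z$ and the right side has none. Hence both vanish.

So $d^2=0$, and $\gamma$ defines a weight preserving morphism $\BV_\infty\to\BVp$. We compute it on the generating complexes. It is the identity in arity $1$. In arity $n\ge2$, the linear differentials are
$$d_1\gamma_k(\alpha)=-\gamma_{k-1}(\pa\alpha),\qquad d_1\beta_k(\alpha)=\beta_{k+1}(\pa\alpha),$$
with $\gamma_{-1}=0$. The map sends $\gamma_0(\alpha)$ to $-\beta_1(\pa\alpha)$ and the other $\gamma_k(\alpha)$ to $0$. Since $\pa$ is exact, the homology of the source is $\gamma_0(\A(n)/\pa\A(n))$. The target is the sum of the complexes
\begin{equation}\label{truncated}
\A^N(n)\xrightarrow{\pa}\A^{N-1}(n)\xrightarrow{\pa}\cdots\xrightarrow{\pa}\A^0(n),\qquad 0\le N\le n-2,
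\end{equation}
placed in weight $n-2-N$, so its homology is $\beta_1(\M(n))$. Now $\pa$ induces an isomorphism $\A(n)/\pa\A(n)\cong\M(n)$. By Lemma~\ref{comparison}, $\BV_\infty\to\BVp$ is a quasi-isomorphism, and Lemma~\ref{syzygy} applies.
\end{proof}

\subsection{Operations of low arity}

There is one binary generator, the product $m=\beta_1(1)$. The bracket is the composite operation $b=\Delta_1\circ m-m\circ_1\Delta_1-m\circ_2\Delta_1$. There are five ternary generators: a symmetric cycle $m_3=\beta_2(1)$ of degree $0$, and the homotopies $\beta_1(\omega_{ij})$ and $\beta_1(1)$. With $\{i,j,l\}=\{1,2,3\}$, formula \eqref{closed} gives
\begin{align*}
d\beta_1(\omega_{ij})&=m_3-m(m(x_i,x_j),x_l),\\
d\beta_1(1)&=\sum_i m_3\circ_i\Delta_1-\Delta_1\circ m_3+\sum_{i<j}m(b(x_i,x_j),x_l).
\end{align*}
The first equation makes the three iterated products homotopic to $m_3$. The second one says that $\Delta_1$ has order two up to homotopy.

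\begin{rema}
Equation \eqref{gauge} says that a gauge transformation with poles in $z$ carries the homotopy BV-structure $\gamma$ to its unary part. Solving it by separating the polar and regular parts is the recursion used by Connes and Kreimer for the Birkhoff factorisation \cite{CK}. For a strict BV-algebra, $g$ is the multilinear form of $z(e^{a/z}-1)$, an exponential familiar from the work of Barannikov \cite{Barannikov}. Gauge transformations of homotopy BV-algebras in characteristic $0$ are studied in \cite{DSV}.
\end{rema}

\subsection{A cofibrant resolution}

We use the following result from the appendix of \cite{BCN}. There is an explicit dg cooperad $\Sur$ over $\ZZ$ with a quasi-isomorphism to the non-counital cocommutative cooperad. It has $\Sur(1)=\ZZ$, and each $\Sur(n)$ is a non-negatively graded complex of finitely generated free $\ZZ[\Sy_n]$-modules. (For another general source of cofibrant resolutions over a ring, see \cite{DV}.)

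Define $\BVc$ by \eqref{closed}, with $\G^{\ac}$ replaced by the aritywise tensor product $\G^{\ac}\otimes\Sur$, and with $z\pa$ replaced by $z\pa\otimes1+1\otimes d_{\Sur}$. We give $\Sur$ the weight $0$. The generators are the $\Delta_k$ and the $\beta_k(\alpha\otimes u)$, with the same range of $k$ as before.

\begin{theo}\label{cofibrant}
The operad $\BVc$ is a cofibrant resolution of $\BV$ over any commutative ring.
\end{theo}

\begin{proof}
The proof of $d^2=0$ used only that $z\pa$ is a weight preserving square-zero coderivation, zero in arity $1$ and without pole in $z$. So it applies here. The augmentation of $\Sur$ commutes with every term of \eqref{closed}, and so it induces a morphism $\BVc\to\BVp$. On the generating complexes, this is the quasi-isomorphism $X(n)\otimes\Sur(n)\to X(n)$. We conclude by Lemma~\ref{comparison}, since $X(n)\otimes\Sur(n)$ is free over $R[\Sy_n]$.
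\end{proof}

\section{Obstruction to minimality}

In this section we bound the size of an arbitrary model from below. The obstruction is not visible in the generating complex, which is always quasi-isomorphic to its homology. It appears when the unary operations at the output are retained.

\begin{theo}\label{obstruction}
Let $\Qo$ be a model of $\BV$ over $R$ and let $n\ge2$. Then $\Qo$ has at least $n!/2$ generators in arity $n$. If $\binom n2$ is not invertible in $R$, then $\Qo$ is not minimal in arity $n$, and it has at least $n!/2+2$ generators there.
\end{theo}

\begin{proof}
Let $\KK$ be a residue field of $R$, chosen so that $\binom n2=0$ in $\KK$ if $\binom n2$ is not invertible. There are quasi-isomorphisms $\Qo\leftarrow\BVc\to\BV_\infty$. They are maps of non-negatively graded complexes of projective $R$-modules, so they remain quasi-isomorphisms over $\KK$. We now work over $\KK$.

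Let $X$ be the generating complex of $\Qo$. By Lemma~\ref{comparison} and the proof of Theorem~\ref{polar},
$$H_{2n-4-j}(X(n))\cong\M^j(n),$$
so $\dim X(n)\ge n!/2$. The other claims follow if we show that $d_1=0$ on $X(n)$ forces $\binom n2\neq0$ in $\KK$.

Put $U:=\Qo(1)$ and consider the dg left $U$-module $N_{\Qo}(n)=U\otimes X(n)$ of Appendix~\ref{appA}. By Lemma~\ref{comparison}, its homology is isomorphic, as an $\Sy_n$-module, to that of $N_{\BV_\infty}(n)$. Filter the latter complex by the sum of the indices. As in Proposition~\ref{koszul}, we find that it is quasi-isomorphic to the subcomplex spanned by the $\gamma_0(\alpha)$, whose differential is zero. Thus
\begin{equation}\label{HN}
H_{2n-3-j}(N_{\Qo}(n))\cong\A^j(n).
\end{equation}

The quotient of $U$ by the dg ideal $dU_2\oplus U_{\ge2}$ is $\KK[\Delta]/(\Delta^2)$, and the quotient map is a quasi-isomorphism. Since $N_{\Qo}(n)$ is a cofibrant $U$-module, we obtain an equivariant quasi-isomorphism
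$$N_{\Qo}(n)\qi \KK[\Delta]/(\Delta^2)\otimes_U N_{\Qo}(n)=X(n)\oplus\Delta X(n).$$
Suppose that $d_1=0$ on $X(n)$. The right side then has dimension $n!$, and so does its homology by \eqref{HN}. Its differential is therefore zero. In degree $2n-4$, this gives an isomorphism of $\Sy_n$-modules
$$\A^1(n)\cong\M^0(n)\oplus\M^1(n).$$
So the trivial module is a direct summand of $\A^1(n)$, the permutation module on the unordered pairs. Every composite of equivariant maps $\KK\to\A^1(n)\to\KK$ is a multiple of $\binom n2$. Hence $\binom n2\ne0$ in $\KK$.
\end{proof}

In characteristic $p$, the first obstruction is in arity $p$ for $p$ odd, and in arity $4$ for $p=2$. When $3$ is not invertible, the five ternary generators of $\BVp$ are the fewest possible.

Projective generators cost much more, and they can be classified completely.

\begin{prop}\label{projective}
For $n\ge2$, let $X(n)$ be a non-negatively graded complex of projective $R[\Sy_n]$-modules. These are the generating complexes of a resolution of $\BV$ if and only if each $X(n)$ is quasi-isomorphic, over $R[\Sy_n]$, to $s^{2n-4}\M(n)$ with zero differential. Such a resolution is cofibrant. It can be chosen finitely generated in arity $n$ if and only if $n!$ is invertible in $R$.
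\end{prop}

\begin{proof}
The generating complexes of $\BVc$ have the stated property, so it is necessary by Lemma~\ref{comparison}. Two non-negatively graded complexes of projectives with this property are homotopy equivalent. Hence Lemma~\ref{replacement}, applied to $\BVc$, gives a model with generators $X$. Being cofibrant, it is a resolution.

If $n!$ is invertible, we can take $X(n)=s^{2n-4}\M(n)$. Conversely, let $X(n)$ be finitely generated. Over each residue field $\KK$, the trivial module $\M^0(n)$ then has finite projective dimension. It is projective, because $\KK[\Sy_n]$ is self-injective. So $n!\ne0$ in $\KK$.
\end{proof}

\section{An asymptotically minimal resolution}

We now shrink the complexes \eqref{truncated}. The input is an equivariant contraction of $(\A(n),\pa)$ over $\ZZ$ with an error of small rank, assembled from the local results of Appendix~\ref{appB}.

\subsection{An approximate contraction}

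\begin{prop}\label{integral}
For $n\ge2$, there are equivariant maps $h:\A^j(n)\to\A^{j+1}(n)$, defined over $\ZZ$, such that $1-\pa h-h\pa$ has total rank $\rho_n=O(n^2\,2^{-\sqrt n/32}\,n!)$.
\end{prop}

\begin{proof}
For each prime $p$ dividing $N_0:=\binom n2$, Proposition~\ref{local} gives such a map $h_p$ over $\ZZ_{(p)}$, with error of rank $O(n\,2^{-\sqrt n/32}\,n!)$, uniformly in $p$. Choose an integer $N_p$ prime to $p$ such that $N_ph_p$ is integral. Let $h_0$ be the multiplication by $N_0^{-1}\sum_{i<j}\omega_{ij}$; its error is zero by \eqref{theta}. The integers $N_0$ and $N_p$ have no common factor, so $\sum_i c_iN_i=1$ for some integers $c_i$. Put $h:=\sum_i c_iN_ih_i$. Then
$$1-\pa h-h\pa=\sum_i c_iN_i\,(1-\pa h_i-h_i\pa),$$
and at most $n$ primes occur.
\end{proof}

The next lemma is a version, with ranks, of the finite domination argument of Wall and Ranicki \cite{Ranicki}. A \emph{lattice} is a $\ZZ[\Sy_n]$-module which is free of finite rank over $\ZZ$. All maps and homotopies in the lemma are equivariant.

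\begin{lemm}\label{domination}
Let $C$ be a complex of lattices in degrees $0,\dots,N$. Suppose that its identity is homotopic to a map $e$ with $\sum_{i<N}\rk e_i\le\rho$. Then $C$ is homotopy equivalent to a complex of lattices in degrees $0,\dots,N$ whose terms of degree less than $N$ have rank at most $\rho$.
\end{lemm}

\begin{proof}
We use induction on $N$, the case $N=0$ being empty. Write $1-e_0=dh_0$ with $h_0:C_0\to C_1$, and extend $h_0$ by zero. Let $C'$ be the subcomplex given by
$$C'_0=e_0(C_0),\qquad C'_1=d^{-1}(C'_0),\qquad C'_i=C_i\quad(i\ge2).$$
The map $\pi=1-dh_0-h_0d$ takes $C$ into $C'$, and $h_0$ preserves $C'$. So $\pi$ is a homotopy inverse to the inclusion. The endomorphism $e'=\pi e|_{C'}$ satisfies $\rk e'_i\le\rk e_i$, and $1-e'=dh'+h'd$ for some $h'$.

On the truncated complex $C'_{\ge1}$, the identity is homotopic to the map equal to $e'_1+h'_0d$ in degree $1$ and to $e'_i$ in higher degrees. Since $\rk(h'_0d)\le\rk C'_0=\rk e_0$, the induction hypothesis applies to $C'_{\ge1}$ with the same $\rho$. It gives a homotopy equivalence $C''\to C'_{\ge1}$. Finally, $C'$ is the cone of a chain map $s^{-1}C'_{\ge1}\to C'_0$. It is thus homotopy equivalent to the cone of the composite $s^{-1}C''\to C'_0$, which has the required ranks.
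\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
There is an absolute constant $c$ with the following property. Over any non-zero commutative ring $R$, the operad $\BV$ has a resolution which is minimal in arity $1$ and such that, for every $n\ge2$:
\begin{enumerate}
\item if $\binom n2$ is invertible in $R$, it is minimal in arity $n$, with $n!/2$ generators;
\item otherwise, it has at most $(1+c\,e^{-\sqrt n/50})\,n!/2$ generators in arity $n$.
\end{enumerate}
No model of $\BV$ has fewer than $n!/2$ generators in an arity $n\ge2$, and no model is minimal in an arity of type $(2)$.
\end{theo}

\begin{proof}
The last sentence is Theorem~\ref{obstruction}. For the construction, we replace each summand \eqref{truncated} of the generating complex of $\BVp$ by an equivariantly homotopy equivalent complex, in the same weight and the same range of degrees.

In case (1), the element $\theta=\binom n2^{-1}\sum_{i<j}\omega_{ij}$ is invariant. By \eqref{theta}, the complex \eqref{truncated} is equivariantly homotopy equivalent to $\M^N(n)$.

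In case (2), apply Proposition~\ref{integral} and Lemma~\ref{domination} to \eqref{truncated} over $\ZZ$. The lower terms of the new complex have rank at most $\rho_n$. Its top term has rank at most $\rk\M^N(n)+\rho_n$, since the cycles there form $\M^N(n)$. Summing over $N$ gives a total rank of at most
$$n!/2+n^2\rho_n=n!/2+O(n^4\,2^{-\sqrt n/32}\,n!).$$
This is the stated bound, because $(\log2)/32>1/50$. We then extend the scalars to $R$.

Lemma~\ref{replacement} gives a weight graded quasi-free operad $\Qo$ with these generating complexes, and a quasi-isomorphism $\BVp\qi\Qo$. Compose it with $\BV_\infty\qi\BVp$. By Lemma~\ref{syzygy}, $\Qo$ is a resolution of $\BV$.
\end{proof}

\begin{coro}
The operad $\BV$ has a model which is minimal in all arities if and only if $R$ contains $\QQ$.
\end{coro}

\begin{proof}
Every prime divides $\binom n2$ for some $n\geq2$.
\end{proof}

\appendix

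\section{Quasi-free operads over a ring}\label{appA}

This appendix adapts two standard arguments about minimal models to generators which need not be projective over the symmetric groups. Our trees have labelled leaves and no vertex without inputs, so they have no automorphisms. Their number of vertices is bounded in each arity and degree.

\subsection{Comparison of models}

Let $\Qo=(\F(X),d)$ be quasi-free, let $U:=\Qo(1)$ and let $n\ge2$. The differential does not lower the number $r$ of non-unary vertices, so this number defines a finite filtration of $\Qo(n)$. The graded piece for $r=1$ is a dg module
$$B_{\Qo}(n)=U\otimes X(n)\otimes U^{\otimes n}$$
over $U\otimes(U^{\mathrm{op}})^{\otimes n}$. It is cofibrant, as one sees by filtering by the degree in $X(n)$. We put
$$N_{\Qo}(n):=B_{\Qo}(n)\otimes_{U^{\otimes n}}R=U\otimes X(n).$$
This is a cofibrant dg $U$-module with an action of $\Sy_n$, and $R\otimes_UN_{\Qo}(n)=(X(n),d_1)$.

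\begin{lemm}\label{comparison}
A morphism $\Qo\to\Qo'$ of quasi-free operads is a quasi-isomorphism if and only if it induces one on the generating complexes. In this case, the equivariant maps $N_{\Qo}(n)\to N_{\Qo'}(n)$ are quasi-isomorphisms.
\end{lemm}

\begin{proof}
Filter by the total number of vertices. The associated graded complex of $\Qo$ is a sum over trees of tensor products of the complexes $(X(k),d_1)$. These are non-negatively graded and $R$-projective, which gives the ``if'' part.

Conversely, let the morphism be a quasi-isomorphism. In particular, so is $U\to U'$. The augmentation ideal $U\otimes X(1)$ is a cofibrant $U$-module, and applying $R\otimes_U-$ to it gives $X(1)$. This settles arity $1$.

We show by induction on $n$ that $B_{\Qo}(n)\to B_{\Qo'}(n)$ is a quasi-isomorphism. For $r\ge2$, the $r$-th graded piece of $\Qo(n)$ is a sum over the trees with $r$ vertices, all non-unary. Each summand is a tensor product of modules $B_{\Qo}(k)$, $k<n$, over one copy of $U$ for each inner edge. By cofibrancy these are derived tensor products, so the morphism induces a quasi-isomorphism on them. The five lemma gives the case $r=1$. Finally, $N_{\Qo}(n)$ and $X(n)$ are obtained from $B_{\Qo}(n)$ by derived tensor products.
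\end{proof}

\subsection{Change of generators}

\begin{lemm}\label{replacement}
Let $\Qo=(\F(X),d)$ be quasi-free and put $X'(1):=X(1)$. For $n\ge2$, let $X'(n)$ be a non-negatively graded complex of $R$-projective $R[\Sy_n]$-modules, equivariantly homotopy equivalent to $X(n)$. Then there are a quasi-free operad $\Qo'$ with generating complex $X'$ and a quasi-isomorphism $\Qo\qi\Qo'$. If all the data are weight graded, so is the result.
\end{lemm}

\begin{proof}
In arities $n\ge2$, the mapping cylinder of an equivalence $X\to X'$ contains $X$ and $X'$ as degreewise split subcomplexes, with equivariantly contractible quotients $C$ and $C'$. Both inclusions therefore split as maps of complexes, and $X\oplus C\cong X'\oplus C'$. Write $C'=W\oplus d_1W$ equivariantly, with $d_1$ injective on $W$.

Let $\widetilde\Qo$ be the coproduct of $\Qo$ with the free dg operad on $C$. Its generating complex is $X'\oplus C'$. Consider the map of graded operads
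$$\F(X'\oplus W\oplus s^{-1}W)\to\widetilde\Qo$$
which is the inclusion on $X'\oplus W$ and sends $s^{-1}w$ to $dw$. It is bijective on the indecomposables. It is then bijective, because the filtration by the number of vertices is finite in each arity and degree. So the quotient $\Qo'$ of $\widetilde\Qo$ by the dg ideal $(W,dW)$ is quasi-free with generating complex $X'$. The composite $\Qo\to\widetilde\Qo\to\Qo'$ is a quasi-isomorphism by Lemma~\ref{comparison}.
\end{proof}

\section{Free Lie algebras at a prime}\label{appB}

In this appendix the ground ring is $\ZZ_{(p)}$. We prove the following statement, in which the implied constant does not depend on $p$.

\begin{prop}\label{local}
For $n\ge2$, there are equivariant maps $h:\A^j(n)\to\A^{j+1}(n)$ over $\ZZ_{(p)}$ such that $1-\pa h-h\pa$ has total rank $O(n\,2^{-\sqrt n/32}\,n!)$.
\end{prop}

We find a large free subalgebra of the free Lie algebra whose generators come in many different arities. Most of its Chevalley--Eilenberg complex can be contracted by averaging over a Young subgroup, and we count what is left.

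\subsection{A split free subalgebra}

We use the tensor product $(M\otimes M')(I)=\bigoplus_{I=J\sqcup J'}M(J)\otimes M'(J')$ of $\Sy$-modules. For $V$ with $V(0)=0$, the free Lie algebra on $V$ is $\Lie\circ V$, and its enveloping algebra is the tensor algebra $\mathrm T(V)$. On one letter we get $\Lie\subset\mathrm T$, where $\mathrm T(k)$ is the regular representation and $\Lie(k)$ has rank $(k-1)!$. ``Projective'' now means projective over the group rings. We use the standard fact that an injection of $\ZZ_{(p)}[\Sy_k]$-modules with projective source splits as soon as it splits over $\ZZ_{(p)}$.

The next lemma follows the method of Selick and Wu for natural coalgebra decompositions of tensor algebras \cite{SW}. Related asymptotics for the projective part of $\Lie(k)$ are in \cite{BLT}.

\begin{lemm}\label{split}
Let $K\ge2$. There is a projective sub-$\Sy$-module $V\subset\Lie$, supported in the arities $k\ge K$ prime to $p$, such that:
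\begin{enumerate}
\item the subalgebra $L$ generated by $V$ is free, that is, $L\cong\Lie\circ V$;
\item $L(k)=\Lie(k)$ for every $k\ge K$ prime to $p$;
\item $\Lie=L\oplus C$ for some sub-$\Sy$-module $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
First, $(\Lie\circ V)(k)$ is projective whenever $V$ is projective and $p\nmid k$. Indeed, consider the Dynkin map $v_1\cdots v_m\mapsto a_1[\cdots[v_1,v_2],\dots,v_m]$, where $a_1$ is the arity of $v_1$. It restricts on $\Lie\circ V$ to a derivation, which is the multiplication by the arity. So $(\Lie\circ V)(k)$ is a summand of the projective module $\mathrm T(V)(k)$. In particular, $\Lie(k)$ is projective for $p\nmid k$.

We construct $V$ by induction, taking for $V(k)$, in each allowed arity, a complement of the image of $(\Lie\circ V_{<k})(k)$ in $\Lie(k)$. Suppose that $V_{<k}$ is constructed. Fix a finite set of letters. In the ordinary free Lie algebra over $\mathbb F_p$ on these letters, the reductions of the modules $V_{<k}(J)$, for all subsets $J$, generate a multigraded subalgebra. By construction, their direct sum injects into its abelianisation. By the Shirshov--Witt theorem \cite[Chapter~2]{Reutenauer} the subalgebra is free, and so they generate it freely. Hence $\Lie\circ V_{<k}\to\Lie$ is injective modulo $p$, and it splits over $\ZZ_{(p)}$. If $p\nmid k$, its source is projective in arity $k$. So an equivariant complement $V(k)$ exists, and it is projective. This proves (1) and (2).

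By the Poincar\'e--Birkhoff--Witt theorem, $\mathrm T(V)\to\mathrm T$ is also injective modulo $p$. Since its source is projective, $\mathrm T(k)=\mathrm T(V)(k)\oplus P(k)$ with $P(k)$ projective. We construct an equivariant coalgebra retraction $r:\mathrm T\to\mathrm T(V)$ by induction on the arity.

Choose a basis of each $L(J)$. Products of basis elements, ordered by their smallest letters, form a basis of $\mathrm T(V)(k)$. The reduced coproduct $\bar\Delta$ of such a product is the sum over the non-empty proper subsets $S$ of its factors. Thus the primitive elements form $L(k)$. An element $y$ of the target of $\bar\Delta$ amounts to a family of coefficients $y(S)$ for each product. Suppose that $y$ is symmetric and that $(\bar\Delta\otimes1)y=(1\otimes\bar\Delta)y$. Then $y(S)=y(S^c)$, and $y(S)=y(S')$ whenever $S\subset S'$. So $y(S)$ does not depend on $S$, which means that $y$ is in the image of $\bar\Delta$.

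If $r$ is defined in arities less than $k$, this applies to $y=(r\otimes r)\bar\Delta x$ for every $x\in P(k)$. Since $P(k)$ is projective, the map $(r\otimes r)\bar\Delta$ lifts equivariantly through $\bar\Delta$. Define $r$ to be this lift on $P(k)$ and the identity on $\mathrm T(V)(k)$. The resulting coalgebra map preserves primitive elements. So it retracts $\Lie$ onto $L$, which proves (3).
\end{proof}

\subsection{Generating series}

Let $\Lambda$ denote the exterior algebra for the above tensor product. The module $(\Lambda\Lie)(k)$ has rank $k!$. With the notation of Lemma~\ref{split}, put
$$v(t)=\sum_k v_kt^k:=\sum_k\rk V(k)\frac{t^k}{k!},\qquad a(t)=\sum_ka_kt^k:=\sum_k\rk(\Lambda C)(k)\frac{t^k}{k!}.$$
We have $v_k\le1/K$, since $V(k)\subset\Lie(k)$ vanishes for $k<K$. We also have $a_k\le1$.

\begin{lemm}\label{series}
Let $K\ge3$ and $\tau:=1+\frac1{20K}$. Then $v(1)=1$, $v(\tau)\le2$ and $a(\tau)\le20K$.
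\end{lemm}

\begin{proof}
The isomorphism $\Lambda\Lie\cong((\Lambda\Lie)\circ V)\otimes\Lambda C$ gives $1-v=(1-t)a$. Put
$$E(t):=\exp\sum_{1\le k<K}\frac{t^k}k,\qquad f:=1-(1-t)E,$$
and let $u$ be the part of $f$ with exponents divisible by $p$. The module $C(k)$ equals $\Lie(k)$ for $k<K$, and it vanishes for the other $k$ prime to $p$. So $a/E$ is a series in $t^p$. In $1-v=(1-f)\,a/E$, keep only the exponents divisible by $p$. This gives $1=(1-u)\,a/E$, whence
$$a=\frac E{1-u},\qquad v=1+\frac{f-1}{1-u}.$$

The function $f$ is entire, with $f(0)=0$, $f(1)=1$ and $f'=t^{K-1}E$. So its coefficients vanish for $k<K$ and are $f_k=E_{k-K}/k\ge0$ for $k\ge K$. Since $E_{k-1}-E_k=f_k$, the $E_k$ are non-increasing. Hence $1/K=f_K\ge f_{K+1}\ge\cdots$. Comparing each multiple of $p$ greater than $K$ with its predecessor, we get $u(1)\le1/K+1-u(1)$. So $u(1)\le2/3$.

For $k<K$ we have $\tau^k-1\le k/(10K)$. Hence $E(\tau)\le e^{11/10}K\le10K/3$, and $f(\tau)-1=(\tau-1)E(\tau)\le1/6$. It follows that $u(\tau)\le u(1)+f(\tau)-f(1)\le5/6$. The series $a$ and $v$ therefore converge at $\tau$, and the displayed formulas give the three claims.
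\end{proof}

By Lemma~\ref{series}, the $v_k$ form a probability distribution on the positive integers. Call a word $(k_1,\dots,k_m)$ \emph{bad} if at most one letter occurs in it with a multiplicity prime to $p$.

\begin{lemm}\label{words}
Let $K\ge32$ and $\ell:=\lfloor K/32\rfloor$. A word of length $m\ge\ell$, with independent letters of distribution $(v_k)$, is bad with probability at most $2^{2-\ell}$.
\end{lemm}

\begin{proof}
Fix the last $m-\ell$ letters, and let $S$ be the set of letters whose multiplicity among them is prime to $p$. If the word is bad, then all the elements of $S$ but at most one occur in the first $\ell$ places. So we may assume $|S|\le\ell+1$. Moreover, at most one letter outside $S$ occurs exactly once in these places. Hence at most $(\ell+1)/2$ distinct letters outside $S$ occur there.

It follows that at least $(\ell-1)/2$ of the first $\ell$ places carry a letter which lies in $S$ or occurs at an earlier place. Given the earlier letters, this happens at a given place with probability at most $2\ell/K\le1/16$. Summing over the possible sets of places gives the bound $2^\ell\,16^{-(\ell-1)/2}=2^{2-\ell}$.
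\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Proposition~\ref{local}]
The transpose of $\pa$ is, up to sign, the derivation of the operad $\G$ which sends the product to the bracket and the bracket to $0$. On a product of Lie words, it is the Chevalley--Eilenberg differential; compare \cite[Section~1.3]{GTV}. So, up to regrading and tensoring with the sign representation, the dual of $(\A(n),\pa)$ is the Chevalley--Eilenberg complex $((\Lambda\Lie)(n),d)$. It suffices to treat this complex. We may assume that $K:=\lfloor\sqrt n\rfloor$ is at least $32$. Take $V$, $L$ and $C$ from Lemma~\ref{split}.

The complex $\Lambda L=(\Lambda\Lie)\circ V$ is the direct sum, over the finitely supported families of multiplicities $(m_k)$, of the complexes
$$(\Lambda\Lie)(m)\otimes_{\prod_k\Sy_{m_k}}\bigotimes_kV(k)^{\otimes m_k},\qquad m=\sum_km_k .$$
The generating series of this summand is $m!\prod_k(v_kt^k)^{m_k}/m_k!$. This is the sum of $\prod_iv_{k_i}t^{k_i}$ over the words with these multiplicities.

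If these words are not bad, there are $k\ne l$ with $m_km_l$ invertible. Let $\theta\in\A^1(m)$ be the average of the $\omega_{ij}$, with $i$ in the block of size $m_k$ and $j$ in the block of size $m_l$. It is invariant under $\prod_k\Sy_{m_k}$, so \eqref{theta} gives an equivariant contraction of the summand. Let $h_L$ be given by these contractions, and by $0$ on the bad summands. Put
$$h':=h_L\otimes1\quad\text{on}\quad\Lambda\Lie=\Lambda L\otimes\Lambda C,\qquad e:=1-dh'-h'd .$$

Grade $(\Lambda L\otimes\Lambda C)(n)$ by the pair formed by the number of factors from $C$ and the total arity of the factors from $L$. Since $L$ is a subalgebra, $d$ is the sum of $d_{\Lambda L}\otimes1$ and of terms which lower this pair lexicographically. Thus $e$ is block triangular, and its diagonal part is the projection onto the bad summands tensored with $\Lambda C$. Let $\rho$ be the rank of this projection. For $M$ large, $e^M$ has rank $\rho$. Since $e$ commutes with $d$, the equivariant map $h:=h'(1+e+\dots+e^{M-1})$ satisfies $1-dh-hd=e^M$.

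It remains to estimate $\rho/n!$, which is the coefficient of $t^n$ in
$$a(t)\sum_{(k_1,\dots,k_m)\ \mathrm{bad}}\ \prod_iv_{k_i}t^{k_i}.$$
Only words of length at most $n$ contribute. Put $\ell=\lfloor K/32\rfloor$. Since $a_k\le1$, Lemma~\ref{words} shows that the words of length at least $\ell$ contribute at most $n\,2^{2-\ell}$. By Lemma~\ref{series}, the shorter words contribute at most
$$\tau^{-n}a(\tau)\sum_{m<\ell}v(\tau)^m\le20K\,2^{\ell}e^{-n/(21K)}\le20K\,2^{K/32}e^{-K/21}\le20K\,2^{-K/32}.$$
Both bounds are $O(n\,2^{-\sqrt n/32})$, independently of $p$.
\end{proof}

\end{document}
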